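\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\mathrm{cInd}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Jord}{\mathrm{Jord}}
\newcommand{\wt}{\widetilde}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

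\title[Jordan blocks for symplectic covering groups]{Jordan blocks of supercuspidal representations of symplectic covering groups of degree divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wt G$ be the $n$-fold covering group of $\Sp_{2N}$ over a $p$-adic field, where $n$ is divisible by $4$ and prime to $p$. We classify all genuine supercuspidal representations of $\wt G$ by their Jordan blocks, as M{\oe}glin did for linear classical groups. Every such representation is compactly induced from a cuspidal type, and we compute its points of reducibility from the type. These points lie in $\frac1n\mathbb Z$ and define a formal symplectic parameter of dimension exactly $2N$. Every parameter without gaps occurs, and its packet has the number of supercuspidal members predicted by the dual group $\Sp_{2N}(\mathbb C)$. The proof is local. It uses Hecke algebras of covering types and amending characters, following Blondel and Tam.
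\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper sorts the genuine supercuspidal representations of certain covering groups of $\Sp_{2N}$ into packets. We begin with the corresponding theory for linear groups and then state the main result, Theorem \ref{main}. An outline of the method and some remarks on earlier work close the introduction.

\subsection{Jordan blocks}

Let $F$ be a $p$-adic field with $q$ elements in its residue field. Let $\pi$ be a supercuspidal representation of a split symplectic or odd orthogonal group over $F$, and $\rho$ a self-dual supercuspidal representation of $\GL_k(F)$. The induced representation
\begin{equation}\label{induced}
\rho|\det|^s\rtimes\pi
\end{equation}
is reducible for exactly one real $s\geq0$. By the work of M{\oe}glin \cite{Mo} and Arthur \cite{Ar}, these points are half-integers, and they determine the Langlands parameter of $\pi$: each $\rho$ contributes blocks of sizes $2s-1,2s-3,\dots$. The dimensions of the blocks add up to that of the standard representation of the dual group. The proofs use the twisted trace formula.

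Now let $n$ divide $q-1$, and let $\wt G$ be the $n$-fold Matsumoto covering group of $\Sp_{2N}(F)$. For even $n$ its dual group is $\Sp_{2N}(\mathbb C)$, and the Langlands program for covering groups \cite{We}, \cite{GG} asks for a classification of genuine representations in terms of this group. For $n=2$ this is a theorem of Gan and Savin \cite{GS}, which rests on the theta correspondence. We treat the supercuspidal representations when
\begin{equation}\label{hyp}
4\mid n\quad\text{and}\quad n\mid q-1.
\end{equation}

\subsection{Supercuspidal packets}

Let $\wt{\GL}_k$ be the inverse image of the Siegel Levi subgroup in the covering group of $\Sp_{2k}(F)$. We call a genuine supercuspidal representation $\rho$ of $\wt\GL_k$ \emph{self-dual} if it is fixed by the normalizer of this Levi subgroup, and we write $k_\rho=k$. If $\pi$ is a genuine supercuspidal representation of $\wt G$, then (\ref{induced}) is a representation of the covering group of $\Sp_{2N+2k}(F)$.

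\begin{thm}\label{main}
Assume (\ref{hyp}). Let $\pi$ be a genuine supercuspidal representation of $\wt G$, and let $\rho$ range over the self-dual genuine supercuspidal representations of all $\wt\GL_k$.
\begin{enumerate}[(i)]
\item There is an integer $a(\rho,\pi)\geq0$ such that, for real $s$, (\ref{induced}) is reducible if and only if $s=\pm a(\rho,\pi)/n$. Its value $a(\rho)$ for $N=0$ is $0$ or $1$, and
$$a(\rho,\pi)\equiv a(\rho)\pmod 2.$$
\item Let $\Jord(\pi)$ be the set of pairs $(\rho,j)$ with $1\leq j<a(\rho,\pi)$ and $j\not\equiv a(\rho)\pmod 2$. Then
$$\sum_{(\rho,j)\in\Jord(\pi)}j\,k_\rho=2N.$$
\item Conversely, let $\phi$ be a set of pairs $(\rho,j)$, with $j\geq1$ and $j\not\equiv a(\rho)\pmod 2$, such that $\sum_\phi jk_\rho=2N$. Suppose that $(\rho,j-2)\in\phi$ whenever $(\rho,j)\in\phi$ and $j>2$. Then exactly $2^{t(\phi)}$ genuine supercuspidal representations have $\phi$ as their set of Jordan blocks, where $t(\phi)$ is the number of $\rho$ occurring in $\phi$ with $a(\rho)=0$.
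\end{enumerate}
\end{thm}

Call $\rho$ \emph{symplectic} if $a(\rho)=0$ and \emph{orthogonal} if $a(\rho)=1$, as one does for odd orthogonal groups. Let $S_j$ be the $j$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$. Then the formal sum of the $\rho\boxtimes S_j$ over $\Jord(\pi)$ is a discrete symplectic parameter of dimension $2N$. The number $2^{t(\phi)}$ counts the characters $\eta$ of its component group $(\mathbb Z/2)^\phi$ such that $\eta(\rho,j)=-\eta(\rho,j-2)$ and $\eta(\rho,2)=-1$. These are the characters which M{\oe}glin's criterion attaches to supercuspidal representations.

The classification is explicit. Theorem \ref{exhaust} shows that every $\pi$ is compactly induced from a cuspidal type, and Theorem \ref{red} computes $a(\rho,\pi)$ from the types of $\rho$ and $\pi$. There is no restriction on depth or regularity, and $p$ may be small compared with $N$.

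\subsection{Methodology}

We take the method from Tam's description of very cuspidal packets of unitary groups \cite{Tam}, which builds on Blondel's work \cite{Bl}. In the linear case, the reducibility of (\ref{induced}) is governed by two Hecke operators. They come from finite groups at two adjacent vertices on a line in a building. One normalizes the beta-extensions by requiring their determinants to have $p$-power order. The normalizations at different places then differ by sign characters, the \emph{amending characters}, which must be computed. Even then one knows the points of reducibility only up to exchanging the two self-dual representations in an inertial class.

In a covering group, translation along the line twists the type of $\rho$ by a character of order $m=n/2$. The type is therefore fixed by the reflection at only every $m$th vertex, and the operators at the vertices in between are just isomorphisms. When $4\mid n$ the number $m$ is even, so the two vertices that matter are \emph{conjugate}. They carry the same finite group and the same amending character. The finite representations attached to them are $\tau$ and $\tau\otimes\sgn$, so an amending character can only exchange them. The unknown signs in the normalization of the operators also cancel. This gives the exact point of reducibility in terms of one finite classical group.

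Two more arguments complete the proof. The parity statement in Theorem \ref{main}(i) comes from a congruence in a finite Hecke algebra. The exhaustion by cuspidal types is deduced from the linear case by congruences modulo the primes dividing $n$.

\subsection{Remarks related to the literature}

\begin{enumerate}[(i)]
\item For linear groups, the same Hecke algebras give the Jordan blocks up to unramified twists. This is due to Lust and Stevens \cite{LS} in depth zero and to Blondel, Henniart and Stevens \cite{BHS} for symplectic groups. Our dimension count is modelled on theirs.
\item For $4\mid n$, the supercuspidal packets known to us are the epipelagic ones of Li \cite{Li20} and the regular depth-zero ones of Le and Zhao \cite{LZ}. These authors start from Galois parameters and study stability. Hecke algebras of principal series were computed by Savin \cite{Sa} and Wang \cite{Wa}. Heiermann and Wu \cite{HW} describe Bernstein blocks of covers of classical groups by affine Hecke algebras, whose parameters are given by cuspidal points of reducibility. We know of no earlier determination of these points for general $\pi$ when $4\mid n$. Theorem \ref{main}(i) is the analogue of the Basic Assumption of \cite{MT}.
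\item We use Zou's theory of types for covers of general linear groups \cite{Zou}, and the linear theory of Stevens and his collaborators \cite{St}, \cite{MS}, \cite{KS}, \cite{KSS}. We use neither \cite{Ar} nor \cite{GS}.
\item Our parameters are formal, in that representations of $\wt\GL_k$ take the place of irreducible representations of the Weil group. We do not construct a local Langlands correspondence for $\wt\GL_k$. We count the members of a packet, but we do not single out a labelling of them by the characters $\eta$.
\end{enumerate}

\section{Covering groups}

\subsection{Notations}

We assume (\ref{hyp}) throughout and put $m=n/2$. Thus $m$ is even, $p$ is odd, $q\geq5$, and $-1$ is a square in the residue field. We fix a faithful character $\epsilon$ of $\mu=\mu_n(F)$. A representation is \emph{genuine} if $\mu$ acts by $\epsilon$. Representations are smooth and, unless stated otherwise, complex. Supercuspidal representations are irreducible, and parabolic induction is normalized. A \emph{quadratic} character is one of order at most $2$.

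Let $\mathsf k$ be a finite extension of the residue field. Let $\sV$ be a nondegenerate symplectic, orthogonal or unitary space over $\mathsf k$, the involution being trivial on the residue field of $F$. We write $\sG(\sV)$ for its full isometry group. A representation of $\sG(\sV)$ is \emph{cuspidal} if, for every nonzero totally isotropic subspace, it has no nonzero vector fixed by the unipotent radical of the stabilizer.

As $q\geq5$, every character of $\sG(\sV)$ is a function of the determinant and, in the orthogonal case, the spinor norm. In the unitary case the group of determinants has order congruent to $2$ modulo $n$. We deduce the following.

\begin{lem}\label{chars}
Characters of $\sG(\sV)$ have order prime to $p$, and those of order dividing $n$ are quadratic. A quadratic character of $\sG(\sV)$ extends to a quadratic character of $\sG(\sV'\perp\sV)$ for any space $\sV'$ of the same kind. \qed
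\end{lem}

\subsection{Splittings and commutators}

For a symplectic $F$-space $V$ we write $G_V=\Sp(V)$, and $\wt G_V$ for its Matsumoto extension by $\mu$. A tilde denotes an inverse image in $\wt G_V$. We use the following standard facts.

The extension splits uniquely over every pro-$p$ subgroup and over the unipotent radical of every parabolic subgroup. We regard these as subgroups of $\wt G_V$. It also splits over every compact subgroup. Indeed, the reductive quotient of a maximal compact subgroup is a product of finite symplectic groups, which are perfect and whose Schur multipliers are $p$-groups.

If $W=Y\perp V$, then $\wt G_Y$ and $\wt G_V$ are commuting subgroups of $\wt G_W$. If $X$ is a Lagrangian subspace of $Y$ and $L$ is a maximal subfield of $\mathrm{End}_F(X)$, then commutators of lifts of elements of $L^\times\subset\GL(X)$ are given by the $n$th Hilbert symbol of $L$:
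\begin{equation}\label{comm}
[\tilde x,\tilde y]=(x,y)_{L,n}^{\pm2}.
\end{equation}
See \cite{Li20} or \cite{Zou}; the sign depends on conventions. For the geometric lemma, Jacquet's lemma and intertwining operators on covering groups we refer to \cite[\S2]{Li12}.

\section{Representations}

\subsection{Semisimple characters}\label{data}

Let $I$ be a finite set of self-dual endo-classes over $F$, possibly including the trivial one. By \cite[\S\S9, 12]{KSS} there is a skew potential semisimple character whose components have these endo-classes, and we fix one. It is supported on an element $\beta=(\beta_i)_{i\in I}$. Each field $E_i=F[\beta_i]$ has an involution sending $\beta_i$ to $-\beta_i$. Fix a nonzero invariant linear form $E_i\to F$ and a uniformizer $\varpi_i$ with $\bar\varpi_i=\pm\varpi_i$. A symplectic $F$-space with a skew action of $\beta_i$ is then the same as a skew-Hermitian $E_i$-space $(V_i,h_i)$.

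A \emph{vertex lattice} in $V_i$ is a lattice $L$ with $\varpi_iL^\#\subset L\subset L^\#$, where $L^\#$ is the dual lattice. It has two residual spaces
$$\sV_{i,0}=L/\varpi_iL^\#,\qquad \sV_{i,1}=L^\#/L,$$
with forms induced by $h_i$ and $\varpi_ih_i$. Both are symplectic if $\beta_i=0$, and both are unitary if the involution is unramified. In the ramified case one is symplectic and the other orthogonal. Every pair of spaces of these kinds comes from a unique $(V_i,L)$, up to isometry.

Let $\dim V=2N$. A \emph{shape} is a family $\sV=(\sV_{i,w})_{i\in I,\,w\in\{0,1\}}$ of isometry classes of such spaces, none of them an orthogonal hyperbolic plane, with
\begin{equation}\label{shape}
\sum_{i,w}[E_i:F]\dim\sV_{i,w}=2N.
\end{equation}
For each shape we choose a realization of the potential semisimple character in $G_V$, on a lattice sequence attached to the corresponding vertex lattices. This gives compact open subgroups $J_\sV\supset J^1_\sV$, where $J^1_\sV$ is a normal pro-$p$ subgroup and
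$$J_\sV/J^1_\sV=\prod_{i,w}\sG(\sV_{i,w}).$$
The Heisenberg representation of $J^1_\sV$ has a unique beta-extension $\kappa_\sV$ to $J_\sV$ whose determinant has $p$-power order. As in \cite[\S1]{BHS}, we call it \emph{$p$-primary}.

\subsection{Cuspidal types for symplectic groups}

We first recall the linear theory.

\begin{prop}\label{linear}
\begin{enumerate}[(i)]
\item Let $\xi=\bigotimes\xi_{i,w}$ be an irreducible cuspidal representation of $J_\sV/J^1_\sV$. Then $\cInd_{J_\sV}^{G_V}(\kappa_\sV\otimes\xi)$ is supercuspidal, and it determines $(\sV,\xi)$.
\item Let $\pi_0$ be an irreducible cuspidal representation of $G_V$ over $\mathbb C$ or $\bar{\mathbb F}_2$. For every shape, $\Hom_{J^1_\sV}(\kappa_\sV,\pi_0)$ is a cuspidal representation of $J_\sV/J^1_\sV$, possibly zero. It is nonzero for some shape as soon as $I$ contains a certain finite set depending on $\pi_0$.
\end{enumerate}
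\end{prop}
\begin{proof}
Irreducibility is \cite[Corollary 6.19]{St}. A cuspidal representation contains a skew semisimple character, and contains no transfer of one to a non-maximal parahoric subgroup of the centralizer of $\beta$. This is how exhaustion is proved in \cite[\S7]{St} and, in characteristic different from $p$, in \cite{KS}. The rest is given by the two main theorems of \cite{KSS}. Intertwining classes of self-dual semisimple characters are classified by endo-parameters, which here are the isometry classes of the $V_i$. Cuspidal types which intertwine are conjugate.
\end{proof}

Choose a splitting of the covering group over each $J_\sV$. It turns $\xi$ into a genuine representation $\tilde\xi$ of $\wt J_\sV/J^1_\sV$. Put
$$\pi(\sV,\xi)=\cInd_{\wt J_\sV}^{\wt G_V}(\kappa_\sV\otimes\tilde\xi).$$

\begin{prop}\label{construct}
The representations $\pi(\sV,\xi)$ are supercuspidal and pairwise non-isomorphic. They satisfy the conclusion of Proposition \ref{linear}(ii), and $\pi(\sV,\xi)$ contains $\kappa_\sV\otimes\tilde\xi$ once.
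\end{prop}
\begin{proof}
Splittings over pro-$p$ groups are unique. By Mackey's formula, $\pi(\sV,\xi)$ and $\cInd(\kappa_\sV\otimes\xi)$ therefore have isomorphic restrictions to every open pro-$p$ subgroup. So $\pi(\sV,\xi)$ is admissible, and hence is a finite direct sum of supercuspidal representations. The conclusion of Proposition \ref{linear}(ii) involves only multiplicities of representations of pro-$p$ subgroups, so it carries over.

By Proposition \ref{linear}, the space $\Hom_{J^1_{\sV'}}(\kappa_{\sV'},\pi(\sV,\xi))$ is zero if $\sV'\neq\sV$, and has dimension $\dim\xi$ if $\sV'=\sV$. In the second case it contains $\tilde\xi$, and so equals it. Frobenius reciprocity gives the remaining assertions.
\end{proof}

\subsection{Self-dual types for GL}\label{GL}

Fix $i\in I$ and $d\geq1$. Write $E=E_i$, let $\mathsf k$ be its residue field, and put
$$Q=|\mathsf k|^d.$$
Let $X=E^d$, and let $Y=X\oplus X^*$ be the hyperbolic skew-Hermitian $E$-space, with standard basis $e_j,f_j$. Define isometries of $Y$ by
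$$s_0:\ e_j\mapsto f_j,\ f_j\mapsto-e_j,\qquad s_1:\ e_j\mapsto\varpi_if_j,\ f_j\mapsto-\bar\varpi_i^{-1}e_j.$$
Then $s_w^2=\pm1$. The element $z=s_0s_1$ acts on $X$ by $-\varpi_i$, so $|\det_F(z|_X)|=Q^{-1}$.

Let $\theta_X$ be the maximal simple character in $\GL(X)=\GL_F(X)$ which is the square of the realization of $i$. Squaring permutes the self-dual endo-classes \cite{BHS}, so every maximal simple character with self-dual endo-class is conjugate to some $\theta_X$, for suitable $I$, $i$ and $d$. The associated group is $J_X=\GL_d(\mathfrak o_E)J_X^1$. Let $\kappa_X$ be the $p$-primary beta-extension. The elements $s_w$ normalize $J_X$ and $\theta_X$, and hence $\kappa_X$. Put
$$D_w=\langle s_w,J_X\rangle,\qquad D=\langle s_0,s_1,J_X\rangle.$$
The group $D/J_X$ is infinite dihedral, so $D$ is the amalgam of $D_0$ and $D_1$ over $J_X$. Thus $\kappa_X$ extends to a representation $\bk$ of $D$, which we fix.

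The group $\langle s_w,\GL_d(\mathfrak o_E)\rangle$ fixes a vertex lattice of $Y$ whose only nonzero residual space is a hyperbolic space $\sY_w=\sX\oplus\sX^*$ of the kind attached to $(i,w)$. Here $\sX=\mathsf k^d$. Let $K_w^Y$ be the stabilizer of this lattice in the group of $E$-isometries of $Y$, and fix a splitting $\sigma_w$ over $K_w^Y$. Put $\tilde s_w=\sigma_w(s_w)$. The quotient $D_w/J_X^1$ is the subgroup $\sN_w=\langle s_w,\GL(\sX)\rangle$ of $\sG(\sY_w)$, and $\sigma_w$ identifies $\wt D_w/J^1_X$ with $\mu\times\sN_w$.

An irreducible cuspidal representation $\tau$ of $\GL(\sX)$ is \emph{self-dual} if it is fixed by $s_w$. It then has two extensions $\tau^+$ to $\sN_w$. Write $\sgn$ for the character of order $2$ of $\GL(\sX)$. We call $\tau$ \emph{exceptional} if $d=1$ and $\sY_w$ is not unitary; then $\tau$ is $1$ or $\sgn$. For any other self-dual $\tau$ we have $Q=Q_0^2$, with $Q_0$ a power of $q$, and the Green parameter of $\tau$ is a character of $\mathbb F_Q^\times$ of order dividing $Q_0+1$.

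\begin{lem}\label{notwist}
If $\tau$ is self-dual and $\omega\neq1$ is a character of order dividing $n$, then $\tau\omega\not\cong\tau$.
\end{lem}
\begin{proof}
We have $Q_0+1\equiv2\pmod n$ and $4\mid n$. So in all cases the Green parameter of $\tau$ is the product of a quadratic character and a character of order prime to $n$. Multiplying it by a nontrivial character of order dividing $n$ changes its order.
\end{proof}

We use the following result of \cite{Zou}. Every genuine supercuspidal representation of $\wt\GL(X)$ contains a maximal simple character, unique up to conjugacy. Those containing $\theta_X$ correspond bijectively, by compact induction, to the irreducible genuine representations of the inverse image of $E^\times J_X$ that contain some $\kappa_X\otimes\varrho$. Here $\varrho$ is a genuine irreducible cuspidal representation of $\wt J_X/J^1_X$.

By (\ref{comm}), applied to the unramified extension of $E$ of degree $d$, conjugation by $z$ twists $\varrho$ by a character of order exactly $m$. In particular, $z^{m/2}$ twists it by $\sgn$. If $s_w$ fixes $\varrho$, then $\tau=\varrho\circ\sigma_w$ is self-dual, and by Lemma \ref{notwist} the stabilizer of $\varrho$ in $D$ is
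\begin{equation}\label{stab}
D'_w=\langle s_w,z^m,J_X\rangle.
\end{equation}
This group is normalized by $z^{m/2}$, and it is the amalgam of $D_w$ and $z^{-m/2}D_wz^{m/2}$ over $J_X$. An extension $\bt$ of $\varrho$ to $\wt D'_w$ is therefore the same as a pair of representations of $\sN_w$,
\begin{equation}\label{pair}
\tau_1^+=\bt\circ\sigma_w,\qquad\tau_2^+=({}^{z^{m/2}}\bt)\circ\sigma_w,
\end{equation}
extending $\tau$ and $\tau\,\sgn$ respectively. Let $\rho(i,w,\tau_1^+,\tau_2^+)$ be the representation of $\wt\GL(X)$ compactly induced from the restriction of $\bk\otimes\bt$ to the inverse image of $\langle z^m\rangle J_X$. It is a self-dual supercuspidal representation, of degree $k_\rho=d[E:F]$, and it contains $\kappa_X\otimes\varrho$ once.

\begin{prop}\label{selfdual}
Every self-dual genuine supercuspidal representation containing $\theta_X$ has the form $\rho(i,w,\tau_1^+,\tau_2^+)$. Their inertial classes correspond bijectively to the pairs $(w,\{\tau,\tau\,\sgn\})$ with $\tau$ self-dual. Each class has exactly two self-dual members, which are exchanged by changing one of the extensions $\tau_1^+,\tau_2^+$.
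\end{prop}
\begin{proof}
Inertial classes correspond to $\langle z\rangle$-orbits of representations $\varrho$. If the class has a self-dual member, then the orbit is $D$-stable, so $\varrho$ is fixed by a reflection in $D/J_X$. After conjugation this reflection is $s_0$ or $s_1$. Since $m$ is even, all reflections in the group (\ref{stab}) are conjugate to $s_w$, so the orbit determines $w$. The members of the orbit fixed by $s_w$ are $\varrho$ and ${}^{z^{m/2}}\varrho$. This gives the bijection.

The extensions of $\varrho$ to the inverse image of $\langle z^m\rangle J_X$ form a torsor under $\mathbb C^\times$, on which $s_w$ acts by an inversion. Exactly two of them are fixed. Changing one of $\tau_1^+,\tau_2^+$ multiplies $\bt$ by a character which is $-1$ on $z^m$, and so exchanges these two.
\end{proof}

\section{Hecke algebras}

\subsection{Finite groups}

In this subsection we fix $(i,w)$ and drop it from the notation. Let $\sV$ be a single space of the corresponding kind, and $\xi$ an irreducible cuspidal representation of $\sG(\sV)$. Let $\sP=\sM\sU$ be the stabilizer of $\sX$ in $\sG(\sY\perp\sV)$, with $\sM=\GL(\sX)\times\sG(\sV)$. Let $\bar\sU$ be the opposite radical and $e_\sU$ the averaging idempotent.

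For a representation $\Xi$ of $\sG(\sY\perp\sV)$, consider the operator
$$\mathsf T=|\sU|^{1/2}e_\sU s\quad\text{on }\Xi^\sU.$$
It satisfies $\mathsf T^2=\sum_{\bar u\in\bar\sU}e_\sU\bar us^2$. Restrict this identity to the $(\tau\otimes\xi)$-isotypic part, with $\tau$ irreducible and cuspidal. By cuspidality, only $\bar u=1$ and the elements of $\bar\sU\cap\sP s\sP$ contribute. For the latter, define $\nu(\bar u)\in s\sM$ by $\bar u\in\sU\nu(\bar u)\sU$. These terms map into the $({}^s\tau\otimes\xi)$-isotypic part. Hence
\begin{equation}\label{nonself}
\mathsf T^2=s^2\quad\text{if $\tau$ is not self-dual.}
\end{equation}

If $\tau$ is self-dual with extension $\tau^+$, put
$$S(\tau^+,\xi)=\sum_{\bar u\in\bar\sU\cap\sP s\sP}(\tau^+\otimes\xi)(\nu(\bar u)).$$
This operator commutes with $\sM$ and is self-adjoint, so it is a real scalar. Define the \emph{signed parameter} $R=R(\tau^+,\xi)\in\mathbb R$ by
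$$S(\tau^+,\xi)=|\sU|^{1/2}(Q^{R/2}-Q^{-R/2}).$$
The operator $\mathbf t:f\mapsto\mathsf T\circ f\circ\tau^+(s)^{-1}$ on $\Hom_\sM(\tau\otimes\xi,\Xi^\sU)$ satisfies $\mathbf t^2=1+|\sU|^{-1/2}S\,\mathbf t$, that is,
\begin{equation}\label{quad}
(\mathbf t-Q^{R/2})(\mathbf t+Q^{-R/2})=0.
\end{equation}
Changing the extension $\tau^+$ changes the sign of $R$. We put $r_\xi(\tau)=|R|$, so that $Q^{r_\xi(\tau)}$ is the usual parameter of the Hecke algebra.

\begin{prop}\label{lusztig}
As $(\sV,\xi)$ varies, the functions $r=r_\xi$ on the self-dual cuspidal representations of all $\GL_d(\mathsf k)$ are exactly the non-negative functions with the following properties.
\begin{enumerate}[(a)]
\item For non-exceptional $\tau$ we have $r(\tau)\in\frac12+\mathbb Z$, and $r(\tau)=\frac12$ for all but finitely many $\tau$.
\item In the symplectic case $r(1)$ is an odd integer and $r(\sgn)$ is an even integer. In the orthogonal case they are integers of the same parity.
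\end{enumerate}
The number of isomorphism classes of pairs $(\sV,\xi)$ with $r_\xi=r$ is $2^e$, and
$$\dim\sV=\delta+\sum_{\tau\text{ non-exceptional}}\frac{d_\tau}2\Big(r(\tau)^2-\frac14\Big).$$
Here $\tau$ is a representation of $\GL_{d_\tau}(\mathsf k)$, and $e,\delta$ are as follows.
$$\begin{array}{l|l|l}
&e&\delta\\ \hline
\text{unitary}&0&0\\
\text{symplectic}&\text{$1$ if $r(\sgn)>0$, and $0$ otherwise}&(r(1)^2+r(\sgn)^2-1)/2\\
\text{orthogonal}&\text{the number of nonzero terms among }r(1),r(\sgn)&(r(1)^2+r(\sgn)^2)/2
\end{array}$$
\end{prop}
\begin{proof}
This is Lusztig's classification of cuspidal representations and his computation of the parameters \cite{Lu}. See \cite{LS} and \cite[\S5]{BHS} for this form of it, and \cite{AMR} for full orthogonal groups. We recall the dictionary.

A non-exceptional $\tau$ corresponds to a Galois orbit of eigenvalues of the semisimple label of $\xi$. If this orbit has multiplicity $b(b+1)/2$, then $r(\tau)=b+\frac12$. An eigenvalue $\pm1$ gives $r=2b+1$ if its centralizer has type $B$ or $C$ and rank $b(b+1)$. It gives $r=2b$ if the centralizer has type $D$ and rank $b^2$, and then there are two cuspidal characters when $b>0$. In odd dimension, the factor $4$ accounts for the two orthogonal forms and the two extensions from the special orthogonal group.
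\end{proof}

We also need some control of the signs. Write $R(\tau^+)$ for the signed parameter when $\sV=0$.

\begin{lem}\label{signs}
\begin{enumerate}[(i)]
\item If $\chi$ is a quadratic character of $\sG(\sY\perp\sV)$, then $R(\tau^+\chi,\xi\chi)=R(\tau^+,\xi)$.
\item In the symplectic and orthogonal cases, multiply the form on $\sV$ by a non-square $v\in\mathsf k^\times$ and keep $\xi$. Then $r_\xi$ and $R(1^+,\xi)$ are unchanged, while $R(\sgn^+,\xi)$ changes sign.
\item If $\tau$ is non-exceptional, then $R(\tau^+,\xi)\equiv R(\tau^+)+\dim\sV\pmod{2\mathbb Z}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $\chi(\nu(\bar u))=\chi(\bar u)=1$.

For (ii), the map which is $v$ on $\sX^*$ and the identity on $\sX\oplus\sV$ is a similitude between the two forms on $\sY\oplus\sV$. It commutes with $\sM$, and conjugation by it multiplies $s$ by the scalar $v^{\pm1}\in\GL(\sX)$. So $R$ is multiplied by the value of the central character of $\tau$ at $v$.

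For (iii), choose an odd prime $\ell$ which divides $Q_0+1$ but not $\dim\tau=\prod_{0<j<d}(|\mathsf k|^j-1)$. It exists by Zsigmondy's theorem, applied to $|\mathsf k|^d-1$, or to $(|\mathsf k|^{1/2})^{2d}-1$ in the unitary case. The exceptions to that theorem do not occur, because the base is congruent to $1$ modulo $4$.

An element $x\in\mathbb F_Q^\times\subset\GL(\sX)$ of order $\ell$ has no nonzero fixed vector in $\sX$. So its centralizer in $\bar\sU$ lies in $\sG(\sY)$. Taking the trace over the space of $\tau$ in the definition of $S$, we get
$$\dim\tau\cdot S(\tau^+,\xi)\cdot\mathrm{id}_\xi=\sum_{\bar u}\mathrm{tr}\,\tau^+(\nu(\bar u)|_\sY)\,\xi(\nu(\bar u)|_\sV).$$
The summands are constant on orbits of $x$, and they are $\ell$-integral in a suitable basis of $\xi$. The orbits outside $\sG(\sY)$ have size $\ell$. Hence $S(\tau^+,\xi)$ is congruent, modulo a prime above $\ell$, to its value for $\sV=0$.

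Now $|\sU|=|\sU\cap\sG(\sY)|\,Q_0^{2\dim\sV}$ and $Q_0\equiv-1\pmod\ell$. With $C=(|\sU\cap\sG(\sY)|\,Q_0)^{1/2}$, this gives
$$S(\tau^+,\xi)=C\,Q_0^{\dim\sV}\big(Q_0^{R-1/2}-Q_0^{-R-1/2}\big)\equiv2C(-1)^{\dim\sV+R-1/2}.$$
Since $2C$ is a unit at $\ell$, part (iii) follows.
\end{proof}

\subsection{Covering types}

Return to a shape $\sV$ and the data of Section \ref{GL}. Put $W=Y\perp V$, $M=\GL(X)\times G_V$, $J_M=J_X\times J_\sV$ and $J^1_M=J^1_X\times J^1_\sV$. Let $H$ be the centralizer of $\beta$ in $J_M$, so that $J_M=HJ^1_M$. The next proposition concerns the linear group $G_W$ only.

\begin{prop}\label{cover}
For one of the two parabolic subgroups $P=MU$ with Levi factor $M$, with opposite radical $\bar U$, the following hold.
\begin{enumerate}[(i)]
\item There is an open pro-$p$ subgroup $J^1=(J^1\cap\bar U)J^1_M(J^1\cap U)$, normalized by $J_M$. The representation $\kappa_X\otimes\kappa_\sV$ extends to a representation $\kappa_P$ of $J=J_MJ^1$ which is trivial on $J^1\cap U$ and $J^1\cap\bar U$. Moreover,
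$$s_0(J^1\cap\bar U)s_0^{-1}\subset J^1\cap U,\qquad s_1(J^1\cap U)s_1^{-1}\subset J^1\cap\bar U.$$
\item For $w=0,1$ there is a compact open subgroup $K_w$ containing $H$ and $K_w^Y$, with a $p$-primary beta-extension $\kappa_w$. Its quotient by its pro-$p$ radical $K_w^1$ is
$$\sG(\sY_w\perp\sV_{i,w})\times\prod_{(i',w')\neq(i,w)}\sG(\sV_{i',w'}).$$
\item For $w=0,1$ there is a sequence $(C_j,\kappa^j)_{0\leq j\leq h}$ as follows. Each $C_j$ is an open pro-$p$ subgroup normalized by $H$, with $C_j\cap H=J_M^1\cap H$. Each $\kappa^j$ is a representation of $HC_j$ which is irreducible on $C_j$. Furthermore:
\begin{enumerate}[(a)]
\item $C_0=J^1$, and $\kappa^0=\kappa_P\chi_w$ for a character $\chi_w$ of $J/J^1$;
\item $C_h$ is the inverse image of $\sU$ in $K_w$, and $\kappa^h$ is the restriction of $\kappa_w$;
\item of two consecutive pairs, one is induced from the other;
\item the space of $s_w$-intertwining operators of each $\kappa^j|_{C_j}$ has dimension one.
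\end{enumerate}
\end{enumerate}
\end{prop}
\begin{proof}
These are the ingredients of the covering types of \cite{St} and \cite{MS}; see also \cite[\S3]{Bl} and \cite[\S3]{BHS}. In their notation $J=J_P$ and $K_w=J(\beta,\mathfrak M_w)$. Part (i) comes from \cite[\S5, Proposition 6.3, Lemma 7.11]{St}, and (ii) from \cite[Theorem 4.1, \S7.2.2]{St}. The sequence in (iii) begins with induction from $J_P$ to $J(\beta,\Lambda)$, and continues with the inductions which define compatible beta-extensions \cite[Lemma 4.3]{St}. The intertwining is computed in \cite[\S\S3, 5]{St}. This is the sequence behind the support-preserving maps in \cite[Proposition 7.1 and (7.3)]{St}.
\end{proof}

Let $\Pi$ be a genuine admissible representation of $\wt G_W$. The space
$$\cM=\Hom_{J^1}(\kappa_P,\Pi)$$
is a genuine representation of $\wt J/J^1=\wt J_M/J_M^1$. For $g\in\wt D$, define an operator on $\cM$ by
$$[g]\varphi=\int_{J^1}\Pi(xg)\circ\varphi\circ(\bk(g)^{-1}\otimes1)\circ\kappa_P(x)^{-1}\,dx,$$
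where $J^1$ has volume one. It is the Hecke operator of a nonzero function supported on $J^1gJ^1$. For $x\in\wt J_M$ we have $[g]\,x=(gxg^{-1})\,[g]$.

Put $\tilde z=\tilde s_0\tilde s_1$. In the double integral defining $[\tilde s_0][\tilde s_1]$, write the inner variable as $\bar uxu$ according to the Iwahori decomposition. By Proposition \ref{cover}(i), $\bar u$ is absorbed on the left and $u$ on the right. Hence
\begin{equation}\label{product}
[\tilde s_0][\tilde s_1]=[\tilde z].
\end{equation}
The element $z$ contracts $J^1\cap U$, and $z^{-1}$ contracts $J^1\cap\bar U$. So $[\tilde z]$ is computed by averaging over $J^1\cap U$ alone. Let $\Pi_U$ be the unnormalized Jacquet module. Then the projection
\begin{equation}\label{jacquet}
\cM\longrightarrow\Hom_{J^1_M}(\kappa_X\otimes\kappa_\sV,\Pi_U)
\end{equation}
carries $[\tilde z]$ to $\varphi\mapsto\Pi_U(\tilde z)\circ\varphi\circ(\bk(z)^{-1}\otimes1)$. By Jacquet's lemma, as in \cite[\S7]{BK}, the map (\ref{jacquet}) is surjective and its kernel is killed by a power of $[\tilde z]$.

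\section{Amending}

\subsection{Amending characters}

The characters $\chi_w$ are the amending characters of our situation. The determinant argument of \cite[\S5.1]{Tam} tells us all we need about them.

\begin{lem}\label{amend}
The character $\chi_w$ is quadratic.
\end{lem}
\begin{proof}
Let $\kappa'=\Ind_{HC}^{HC'}\kappa$ be a step in Proposition \ref{cover}(iii). Then $\det\kappa'$ is the product of a sign character and the composite of $\det\kappa$ with the transfer map. The prime-to-$p$ part of $\det\kappa$ is trivial on $C$, so it extends to $HC'$. Composing it with the transfer therefore raises it to the power $[C':C]$, which is a power of $p$. Thus the prime-to-$p$ part of the determinant is quadratic for $\kappa$ if and only if it is quadratic for $\kappa'$.

This part is trivial for $\kappa^h$, and it equals $\chi_w^{\dim\kappa_P}$ for $\kappa^0$. Since $\dim\kappa_P$ is a power of $p$ and $\chi_w$ has order prime to $p$, the lemma follows.
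\end{proof}

Fix $\xi$ as in Proposition \ref{construct}. For a genuine irreducible cuspidal representation $\varrho$ of $\wt J_X/J_X^1$, let $\cM[\varrho]$ be the $(\varrho\otimes\tilde\xi)$-isotypic part of $\cM$.

\begin{prop}\label{operators}
For $w=0,1$ there are a real number $c_w\neq0$, a quadratic character $\chi_w^+$ of $\sN_w$ and a quadratic character $\chi_w'$ of $\sG(\sV_{i,w})$, independent of $\Pi$ and $\varrho$, such that $T_w=c_w[\tilde s_w]$ has the following properties.
\begin{enumerate}[(i)]
\item If $s_w$ does not fix $\varrho$, then $T_w^2=\tilde s_w^2$ on $\cM[\varrho]$.
\item Suppose that $\varrho^+$ extends $\varrho$ to $\wt D_w$, and put $\tau^+=\varrho^+\circ\sigma_w$. Then the operator $f\mapsto T_w\circ f\circ\varrho^+(\tilde s_w)^{-1}$ on $\Hom_{\wt J_M}(\varrho\otimes\tilde\xi,\cM)$ satisfies (\ref{quad}) with $R=R(\tau^+\chi_w^+,\xi_{i,w}\chi'_w)$.
\end{enumerate}
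\end{prop}
\begin{proof}
Put $\Xi=\Hom_{K^1_w}(\kappa_w,\Pi)$, a genuine representation of $\wt K_w/K_w^1$. Frobenius reciprocity gives $\wt H$-equivariant isomorphisms between the spaces $\Hom_{C_j}(\kappa^j,\Pi)$. The first is $\cM\otimes\chi_w^{-1}$ and the last is $\Xi^\sU$.

By uniqueness of splittings over pro-$p$ groups, $C_j\tilde s_wC_j$ maps bijectively onto $C_js_wC_j$. The Hecke functions for $\kappa^j|_{C_j}$ supported on it thus form a line, by Proposition \ref{cover}(iii)(d). Passing to an induced pair sends this line into the corresponding line for the larger group, and hence onto it. So there is a constant $c_w\neq0$, the same as in the linear group, such that $c_w[\tilde s_w]$ corresponds to $|\sU|^{1/2}e_\sU\tilde s_w$.

We have $\chi_w(s_w^2)=1$, because $\chi_w$ is quadratic and $-1$ is a square in $\mathsf k$. Hence $c_w^2[\tilde s_w^{-1}][\tilde s_w]$ corresponds to $|\sU|\,e_\sU\tilde s_w^{-1}e_\sU\tilde s_w$. In each of $[\tilde s_w^{-1}][\tilde s_w]$ and $e_\sU\tilde s_w^{-1}e_\sU\tilde s_w$, the trivial double coset has a positive coefficient. The isomorphisms of Hecke algebras preserve this coefficient, because the induced representations are irreducible. So $c_w^2>0$.

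Finally, choose a splitting over $K_w$. By Lemma \ref{chars}, it differs by quadratic characters from $\sigma_w$ on $K_w^Y$, and from the chosen splitting of $J_\sV$ on $H\cap G_V$. Let $\chi_w^+$ and $\chi_w'$ be the products of these characters with the restrictions of $\chi_w$. Here $\chi_w|_{\GL(\sX)}$ is extended to $\sN_w$ by $s_w\mapsto1$. Now (i) and (ii) are (\ref{nonself}) and (\ref{quad}).
\end{proof}

The next lemma is the reason why these characters need not be computed.

\begin{lem}\label{cancel}
Let $\tau_1^+$ and $\tau_2^+$ extend $\tau$ and $\tau\,\sgn$ to $\sN_w$. The number
$$|R(\tau_1^+\chi^+,\xi_{i,w}\chi')+R(\tau_2^+\chi^+,\xi_{i,w}\chi')|$$
is the same for all quadratic characters $\chi^+$ of $\sN_w$ and $\chi'$ of $\sG(\sV_{i,w})$.
\end{lem}
\begin{proof}
By Lemmas \ref{chars} and \ref{signs}(i), we may assume $\chi'=1$. If $\chi^+$ is trivial on $\GL(\sX)$, it multiplies both terms by the same sign. Otherwise $\tau_1^+\chi^+=\tau_2^+\psi$ for a character $\psi$ of $\sN_w/\GL(\sX)$. As $\chi^+$ and $\psi$ are quadratic, we also have $\tau_2^+\chi^+=\tau_1^+\psi$. So the two terms are exchanged and multiplied by the same sign.
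\end{proof}

\subsection{Points of reducibility}

\begin{thm}\label{red}
Let $\rho=\rho(i,w,\tau_1^+,\tau_2^+)$ and $\pi=\pi(\sV,\xi)$. For real $s$, the representation $\rho|\det|^s\rtimes\pi$ is reducible if and only if
$$n|s|=|R(\tau_1^+,\xi_{i,w})+R(\tau_2^+,\xi_{i,w})|.$$
If it is reducible for a complex $s$, then $Q^{ns}\in Q^{\mathbb Z}$.
\end{thm}
\begin{proof}
Take $\Pi=\rho|\det|^s\rtimes\pi$, let $\varrho$ and $\bt$ be as in (\ref{pair}), and put
$$\mathcal E=\Hom_{\wt J_M}(\varrho\otimes\tilde\xi,\cM).$$

\emph{Two operators on $\mathcal E$.} Write $w'=1-w$ and consider the alternating products
$$B=T_{w'}T_w\cdots T_{w'},\qquad y=\tilde s_{w'}\tilde s_w\cdots\tilde s_{w'},$$
each with $m-1$ factors. For $0<j<m$, the reflection $(s_{w'}s_w)^js_w$ does not fix $\varrho$, by (\ref{stab}). So when $B$ is applied to $\cM[\varrho]$, each factor is in the situation of Proposition \ref{operators}(i). Thus $B$ is an isomorphism from $\cM[\varrho]$ to $\cM[{}^y\varrho]$. Cancelling factors from the middle of $B^2$, we find that $B^2=y^2$ on both spaces.

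The element $\tilde s'=y\tilde s_wy$ lies in $\wt D'_w$. Define operators on $\mathcal E$ by
$$\mathbf t_1f=T_w\circ f\circ\bt(\tilde s_w)^{-1},\qquad\mathbf t_2f=BT_wB\circ f\circ\bt(\tilde s')^{-1}.$$
Using $B^2=y^2$ and $y\tilde s'y^{-1}=y^2\tilde s_w$, we obtain
$$B\circ\mathbf t_2f=T_w\circ(B\circ f)\circ({}^y\bt)(\tilde s_w)^{-1}.$$
The image of $y$ lies in $z^{m/2}D'_w$, so $({}^y\bt)\circ\sigma_w\cong\tau_2^+$. By Proposition \ref{operators}(ii), $\mathbf t_j$ satisfies (\ref{quad}) with
$$R_j=R(\tau_j^+\chi_w^+,\xi_{i,w}\chi_w'),\qquad j=1,2.$$
The characters $\chi_w^+,\chi_w'$ are the same for $j=1$ and $j=2$.

\emph{Their product.} Put $Z=\mathbf t_1\mathbf t_2$ if $w=0$, and $Z=\mathbf t_2\mathbf t_1$ if $w=1$. By (\ref{product}),
$$Zf=(c_0c_1)^m\,[\tilde z]^m\circ f\circ\bt(\tilde z^m)^{-1}.$$
Since $Z$ is invertible, (\ref{jacquet}) is bijective on the $(\varrho\otimes\tilde\xi)$-isotypic parts. The same holds for every subquotient of $\Pi$. By the geometric lemma, $\Pi_U$ has the two constituents $\delta_P^{1/2}(\rho|\det|^{\pm s}\boxtimes\pi)$. So $\dim\mathcal E=2$, and the eigenvalues of $Z$ are
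$$cQ^{ms}\text{ and }cQ^{-ms},\qquad\text{where }c=\big(c_0c_1\delta_P^{1/2}(z)\big)^m.$$
As $m$ is even, $c>0$. If $\mathbf t_1$ or $\mathbf t_2$ is a scalar, these eigenvalues lie in a fixed finite set. So for some $s$ neither is a scalar, and then both have determinant $-1$. Hence $c^2=\det Z=1$, and $c=1$.

\emph{Reducibility.} Suppose that $\Pi$ is reducible. A proper nonzero subrepresentation has a Jacquet module of length one. It therefore gives a line in $\mathcal E$ stable under $\mathbf t_1$ and $\mathbf t_2$. By (\ref{quad}),
$$Q^{ms}\in\{Q^{\pm(R_1+R_2)/2},\ -Q^{\pm(R_1-R_2)/2}\}.$$
Proposition \ref{lusztig} shows that $R_1\pm R_2\in\mathbb Z$, which proves the last assertion. For real $s$ only the positive values are possible, so $n|s|=|R_1+R_2|$. By Lemma \ref{cancel} this is the stated condition.

For the converse, note that the representations at $s$ and $-s$ have the same constituents. So it is enough to show that some real point of reducibility exists. This is the usual complementary series argument. If there were none, then for every real $s$ the representation would have a nondegenerate invariant Hermitian form, unique up to a scalar, which we could choose continuously in $s$. The form is definite at $s=0$, and so would be definite for all $s$. But the exponents in $\Pi_U$ show that there are unbounded matrix coefficients for large $s$.
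\end{proof}

For example, take $V=0$, $\beta_i=0$ and $d=1$. Then $r(1)=1$ and $r(\sgn)=0$, and we recover the familiar point $s=1/n$ for the covering group of $\mathrm{SL}_2(F)$.

\section{Classification}

\subsection{Exhaustion}

\begin{thm}\label{exhaust}
Let $\pi$ be a genuine supercuspidal representation of $\wt G_V$. If $I$ contains a certain finite set depending on $\pi$, then $\pi\cong\pi(\sV,\xi)$ for some $(\sV,\xi)$.
\end{thm}
\begin{proof}
By Frobenius reciprocity and Proposition \ref{construct}, it suffices to prove the conclusion of Proposition \ref{linear}(ii) for $\pi$. Call this property $(*)$. It depends only on the multiplicities of irreducible representations of open pro-$p$ subgroups. It holds for a nonzero representation if it holds for all irreducible subquotients. We argue by induction on the number of odd prime factors of $n$, for all $V$ and $\epsilon$ at once.

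For a prime $\ell\mid n$, identify $\mathbb C$ with $\mathbb C_\ell$ as a field, and let $\cO$ be the valuation ring. Embed $\pi$ in the compactly supported functions on $\wt G_V$. The $\cO$-valued functions in $\pi$ form an invariant lattice $\cL$, and $\cL^K$ is free of finite rank for each open pro-$p$ subgroup $K$.

If $n$ is a power of $2$, take $\ell=2$. The reduction of $\cL$ modulo the maximal ideal is a representation of $G_V$ over $\bar{\mathbb F}_2$. Its proper Jacquet modules vanish, and it has the same multiplicities as $\pi$ on pro-$p$ subgroups. So $(*)$ follows from Proposition \ref{linear}(ii).

Otherwise let $\ell$ be an odd prime factor of $n$, and let $\epsilon'$ be the prime-to-$\ell$ part of $\epsilon$. Representations on which $\mu$ acts by $\epsilon'$ are genuine representations of a covering group whose degree is the prime-to-$\ell$ part of $n$. The theorem holds for that group by induction. We construct such a representation $\pi'$, with the same multiplicities as $\pi$ on pro-$p$ subgroups, all of whose irreducible subquotients are supercuspidal. By Proposition \ref{construct}, this proves $(*)$. We normalize Haar measure so that pro-$p$ subgroups have volumes in $p^{\mathbb Z}$.

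\emph{Step 1: the formal degree $\deg\pi$ lies in $\cO$.} We use the resolution of Schneider and Stuhler \cite{SS}. Its exactness follows from the relations among the idempotents of their pro-$p$ groups $U_\sigma=U_\sigma^{(e)}$ \cite[Theorem 2.4]{MeS}, and these relations persist in $\wt G_V$. As $\pi$ is projective, the resolution splits, and for large $e$ we get
$$\deg\pi=\sum_\sigma(-1)^{\dim\sigma}\frac{\dim\pi^{U_\sigma}}{\mathrm{vol}(G_\sigma)}.$$
The sum is over the facets of a closed chamber, and $G_\sigma$ is the stabilizer. Choose a splitting over $G_\sigma$. It suffices to show that every $x\neq1$ of $\ell$-power order in $G_\sigma$ has trace zero on $\pi^{U_\sigma}$. For then $\dim\pi^{U_\sigma}$ is divisible by the order of a Sylow $\ell$-subgroup of $G_\sigma$.

Some power of $x$ has order $\ell$. Its eigenvalues lie in $F$ and $\ell$ is odd, so its centralizer is a proper Levi subgroup. Let $U'$ be the unipotent radical of a parabolic subgroup with this Levi factor. Then $\langle x\rangle$ acts freely on $U'-\{1\}$. By cuspidality, $\cL^{U_\sigma}$ lies in the kernel $\cL(U_1)$ of averaging over some $x$-stable compact open subgroup $U_1\subset U'$.

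The group $\langle x\rangle$ acts freely on the nontrivial conjugacy classes of each finite $x$-stable quotient of $U_1$, since these classes have $p$-power size. By Brauer's permutation lemma, it acts freely on the nontrivial irreducible representations of $U_1$. Hence $\cL(U_1)$ is induced from the trivial subgroup of $\langle x\rangle$. Averaging over $U_\sigma$ exhibits $\cL^{U_\sigma}$ as a direct summand of it. So $\cL^{U_\sigma}$ is projective, and hence free, over the local ring $\cO[\langle x\rangle]$. Thus $x$ has trace zero.

\emph{Step 2: construction of $\pi'$.} Let $\mathcal H$ and $\mathcal H'$ be the Hecke algebras of $\cO$-valued functions on $\wt G_V$ which transform under $\mu$ by $\epsilon^{-1}$ and $\epsilon'^{-1}$. Choose a nonzero non-unit $\lambda\in\cO$ with $\epsilon\equiv\epsilon'\pmod\lambda$. Then $\mathcal H/\lambda=\mathcal H'/\lambda$.

Take $v\in\cL^K$ and a $K$-invariant linear form $v^\vee:\cL\to\cO$ with $v^\vee(v)=1$. By Step 1 and Schur orthogonality,
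$$\mathbf e(g)=\deg\pi\cdot v^\vee(\pi(g^{-1})v)$$
is an idempotent of $\mathcal H$. The module $\mathcal H\mathbf e$ is an admissible lattice in $\pi$. Lift $\mathbf e$ modulo $\lambda$ to an idempotent $\mathbf e'$ of the $\lambda$-adic completion of $e_K\mathcal H'e_K$, and put
$$\cL'=\bigcup_{K'\subset K}(e_{K'}\mathcal H'e_K)^\wedge\,\mathbf e'.$$
Each term is complete, has no $\lambda$-torsion, and is free of finite rank modulo $\lambda$. So it is free of finite rank over $\cO$. Thus $\pi'=\cL'\otimes_\cO\mathbb C$ is admissible and $\cL'/\lambda\cong\mathcal H\mathbf e/\lambda$. In particular, $\pi'$ and $\pi$ have the same multiplicities on pro-$p$ subgroups.

\emph{Step 3: cuspidality.} We use $\ell$-adic valuations of exponents, as in Dat's work \cite{Dat}. Suppose that an irreducible subquotient of $\pi'$ embeds in $\Ind_{P'}\gamma$, where $P'=M'U'$ is proper and $\gamma$ is supercuspidal. The $\ell$-adic valuation of the central character of $\gamma$ is a linear form $\upsilon$ on the real cocharacter space of the centre of $M'$.

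Let $b$ be a central element of $\wt M'$ which strictly contracts $U'$, and let $K'$ have an Iwahori decomposition. The operator $e_{K'}be_{K'}$ is nilpotent on $\pi^{K'}$, and hence on $\cL'^{K'}/\lambda$. Its eigenvalues on $\pi'^{K'}$ therefore lie in the maximal ideal. By Jacquet's lemma, $\upsilon$ is positive on the open chamber of $P'$. In particular, $\langle\upsilon,\alpha^\vee\rangle>0$ for some simple root $\alpha$ of $P'$.

We claim that the rank one induced representation attached to $\alpha$ is irreducible. It can be reducible only if the inertial class is fixed by the nontrivial element of the rank one Weyl group (see \cite{HW}). If the rank one group is symplectic, then the induction hypothesis and the last assertion of Theorem \ref{red} show that reducibility forces $\langle\upsilon,\alpha^\vee\rangle=0$. If it is a general linear group, the same holds, because the Hecke algebra of the block is an affine Hecke algebra of type $A$ whose parameter is a power of $q$ \cite{Zou}. This proves the claim.

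So $\Ind_{P'}\gamma\cong\Ind_{P''}\gamma$, where $P''$ is adjacent to $P'$ across $\alpha$. The group $P''$ has fewer roots with $\langle\upsilon,\alpha^\vee\rangle>0$ than $P'$. The argument applies again to $P''$ and can be repeated indefinitely, which is absurd.
\end{proof}

\subsection{Packets}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exhaust} and Proposition \ref{selfdual}, any finite collection of representations $\pi$ and $\rho$ is covered by our constructions when $I$ is large. So we fix a large $I$ and take $\pi=\pi(\sV,\xi)$.

Let $\rho,\rho'$ be the two self-dual members of the inertial class attached to $(i,w,\{\tau,\tau\,\sgn\})$. Let $r_1,r_2$ be the values of $r_{\xi_{i,w}}$ at $\tau$ and $\tau\,\sgn$. Write $a=a(\rho,\pi)$ and $a'=a(\rho',\pi)$. Theorem \ref{red} gives
\begin{equation}\label{aa}
\{a,a'\}=\{r_1+r_2,\ |r_1-r_2|\}.
\end{equation}

(i) By Proposition \ref{lusztig}, $a$ and $a'$ are integers. There are three cases.
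\begin{itemize}
\item If $\tau$ is non-exceptional, then one of $a,a'$ is even and the other is odd. For $N=0$ they are $0$ and $1$. By Lemma \ref{signs}(iii), $R(\tau_1^+,\xi_{i,w})+R(\tau_2^+,\xi_{i,w})\equiv R(\tau_1^+)+R(\tau_2^+)\pmod2$. So $a(\rho,\pi)\equiv a(\rho)\pmod2$.
\item If $\tau$ is exceptional and $\sV_{i,w}$ is symplectic, then $a$ and $a'$ are odd. For $N=0$ both are $1$.
\item If $\tau$ is exceptional and $\sV_{i,w}$ is orthogonal, then $a$ and $a'$ are even. For $N=0$ both are $0$.
\end{itemize}

(ii) The integers $j$ with $(\rho,j)\in\Jord(\pi)$ add up to $\lfloor a^2/4\rfloor$. By (\ref{aa}),
$$\Big\lfloor\frac{a^2}4\Big\rfloor+\Big\lfloor\frac{a'^2}4\Big\rfloor=\frac{r_1^2+r_2^2}2-\frac o4,$$
where $o$ is the number of odd terms among $a,a'$. In the three cases above, $o$ is $1$, $2$ and $0$. Multiply by $k_\rho=d_\tau[E_i:F]$ and sum over the pairs $\{\tau,\tau\,\sgn\}$, each of which has two elements by Lemma \ref{notwist}. By Proposition \ref{lusztig}, the result is $[E_i:F]\dim\sV_{i,w}$. Summing over $(i,w)$ gives $2N$, by (\ref{shape}). This holds for all large $I$, so no other $\rho$ contributes.

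(iii) Giving $\phi$ is the same as prescribing all the integers $a(\rho,\pi)$, with the parities in (i) and the sum in (ii). By the computation in (ii), any family $(\sV_{i,w},\xi_{i,w})$ which produces these integers satisfies (\ref{shape}). By Proposition \ref{construct} and Theorem \ref{red}, we may therefore count the possible pairs $(\sV_{i,w},\xi_{i,w})$ separately for each $(i,w)$. Condition (\ref{aa}) is equivalent to
$$\{r_1,r_2\}=\Big\{\frac{a+a'}2,\ \frac{|a-a'|}2\Big\},$$
and these values satisfy the integrality conditions of Proposition \ref{lusztig}.

For a non-exceptional class, say with $a$ even and $a'$ odd, there are two choices of the ordered pair $(r_1,r_2)$ if $a>0$, and one if $a=0$. By (i), each choice gives the prescribed values to $\rho$ and $\rho'$ in the right order.

For the exceptional class in the symplectic case, parity determines the order of $r_1,r_2$, and $r(\sgn)=0$ exactly when $a=a'$. Fix the non-exceptional values of $r$. If $a=a'$, Proposition \ref{lusztig} gives one pair $(\sV_{i,w},\xi_{i,w})$. If $a\neq a'$, it gives two. By Lemma \ref{signs}(ii), scaling the form exchanges $a(\rho,\pi)$ and $a(\rho',\pi)$. So exactly one of the two has the prescribed values.

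For the exceptional class in the orthogonal case, again fix the non-exceptional values of $r$. Proposition \ref{lusztig} gives the following numbers of pairs satisfying (\ref{aa}). When $a\neq a'$, scaling the form shows that exactly half of them have the prescribed order.
$$\begin{array}{l|c|c}
&\text{satisfying (\ref{aa})}&\text{with the prescribed order}\\ \hline
a=a'=0&1&1\\
\text{exactly one of $a,a'$ is zero}&4&2\\
a=a'>0&2\cdot2&4\\
a\neq a',\ aa'>0&2\cdot4&4
\end{array}$$

In every case we obtain one factor $2$ for each $\rho$ whose prescribed value is even and positive. These are the $t(\phi)$ symplectic representations occurring in $\phi$. So the count is $2^{t(\phi)}$ for all large $I$, and the theorem follows.
\end{proof}

\end{document}
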